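\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\title{Perfect powers and Hilbert irreducibility at partition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the partition number $p(n)$ is almost never a perfect power: the number of exceptions with $n \leq X$ is $O(X^{1-1/130})$. The same bound holds for the integers $n$ such that $p(n)$ lies within $\exp(\sqrt{n}/\log^2 n)$ of a perfect power. This establishes density one forms of conjectures of Sun and of Merca, Ono, and Tsai. We also show that Hilbert's irreducibility theorem holds at almost all partition numbers, with a power saving whose exponent does not depend on the polynomial. All results are unconditional. The proof converts pairs of nearby exceptions into a linear relation with polynomial coefficients, and then uses the lower order terms of Rademacher's series to show that such a relation seldom holds.
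\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Given a positive integer $n$, let $p(n)$ be the number of partitions of $n$. Its size is completely understood, since Rademacher \cite{Rad37} expressed it as a convergent series (see \S\ref{ssec:rademacher}). Much less is known about its factorization.

A basic problem of this kind is whether $p(n)$ can be a {\it perfect power}, that is, of the form $y^m$ with integers $y$ and $m \geq 2$. Sun \cite{Sun21} conjectured that this never happens for $n \geq 2$. Merca, Ono, and Tsai \cite{MOT25} conjectured further that perfect powers repel partition numbers: for fixed $m$, only finitely many partition numbers should lie within a given distance of an $m$th power.

These conjectures are related to {\it Hilbert's irreducibility theorem}. If $P(T,Y) \in \Qq[T,Y]$ is irreducible and has positive degree in $Y$, then $P(t,Y)$ is irreducible for almost all integers $t$. The case $P = Y^m - T$ leads one to ask whether this persists when $t$ is restricted to partition numbers. The usual quantitative forms of the theorem give no information here. They allow about $B^{1/2}$ exceptions up to $B$, whereas there are only $O(\log^2 B)$ partition numbers in that range.

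\subsection{The density question} \label{ssec:question}

This paper is concerned with the following problem.

\begin{question} \label{ques:main}
Does the set of all $n$ such that $p(n)$ is a perfect power have density zero? Given $P(T,Y)$ as above, is $P(p(n),Y)$ irreducible for almost all $n$?
\end{question}

To our knowledge, the answer was not known, even for squares. We show that both parts have a positive answer, with a power saving. We do not prove the conjectures of Sun and of Merca, Ono, and Tsai themselves, as our method cannot exclude a sparse infinite set of exceptions.

\subsection{Perfect powers} \label{ssec:intro_powers}

Our first result treats all exponents at once, and it also rules out close approximations:

\begin{theorem} \label{thm:intro_1}
The number of integers $n \in [2,X]$ such that
$$|p(n) - y^m| \leq \exp \big(\sqrt{n}/\log^2 n \big)$$
for some integers $y$ and $m \geq 2$ is $O(X^{1-1/130})$.
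\end{theorem}

\noindent
The proof is given in \S\ref{sec:powers}, where a better bound is obtained for large exponents (Proposition \ref{prop:large}). We have not tried to optimize the numerical constants.

\subsection{Specializations} \label{ssec:intro_spec}

The second part of Question \ref{ques:main} is answered by the next statement:

\begin{theorem} \label{thm:intro_2}
Let $P(T,Y) \in \Qq[T,Y]$ be irreducible and of positive degree in $Y$. For all but $O_P(X^{1-1/128})$ integers $n \leq X$, the polynomial $P(p(n),Y)$ is irreducible over $\Qq$, and its Galois group is that of $P(T,Y)$ over $\Qq(T)$.
\end{theorem}

\noindent
For instance, almost no partition number is a triangular number, or a value at an integer of any other fixed polynomial of degree at least 2. Theorem \ref{thm:spec} is the version for Galois extensions of $\Qq(T)$. Our bounds are uniform under quadratic twists, and so they also show that the fields $\Qq(\sqrt{p(n)})$ with $n \leq X$ include $\gg X^{1/128}$ distinct ones (Corollary \ref{coro:fields}).

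\subsection{Comparison with previous results} \label{ssec:previous}

Schinzel and Wirsing \cite{SW87} proved that $\gg \log X$ of the numbers $p(1), \dots, p(X)$ are multiplicatively independent. Cilleruelo and Luca \cite{CL12} showed that $p(n)$ has a prime factor larger than $\log \log n$ for almost all $n$. By work of Ono \cite{Ono00}, every prime number $\ell \geq 5$ divides $p(n)$ on a whole arithmetic progression. These statements do not bound the number of perfect powers.

Analogs of Question \ref{ques:main} have been studied for other fast growing sequences. Corvaja and Zannier \cite{CZ98} treated power sums such as $2^n+3^n$ with the subspace theorem. Berend and Osgood \cite{BO92} proved that $n!$ is a value of a given integer polynomial of degree at least 2 only for a set of $n$ of density zero, and Bui, Pratt, and Zaharescu \cite{BPZ23} obtained a power saving. These sequences satisfy recurrences of bounded order, which the partition function does not.

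\subsection{The method} \label{ssec:method}

Both theorems rest on one estimate, Theorem \ref{thm:main}. We describe its proof for squares. On each parity class, $\sqrt{p(n)}$ is exponentially close to an analytic function. If many partition numbers are squares, then, for some small $d$, there are many $n$ such that $p(n)$ and $p(n+d)$ are both squares. On each interval of length about $n^{8/15}$, the box principle gives polynomials $U_0$, $U_1$, and $V$ of degree $O(\sqrt{n})$ such that
\begin{equation} \label{eq:intro}
U_0(n) \sqrt{p(n)} + U_1(n) \sqrt{p(n+d)} + V(n) = 0
\end{equation}
for all these $n$. The idea of grouping nearby solutions appears in \cite{BO92, BPZ23}. The construction of the relation follows the auxiliary function method for integer-valued analytic functions, as in \cite{Wal78} and \cite{BP89}.

The main difficulty is to show that \eqref{eq:intro} has few solutions. The analytic approximation is too coarse for this, so we use the later terms of Rademacher's series. The $k$th term depends on $n$ modulo $k$, and these terms have very different sizes. As a result, near a given point, \eqref{eq:intro} determines the residue of $n$ modulo one prime after another.

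\section{Basics} \label{sec:basics}

We fix notation in \S\ref{ssec:notation} and collect the facts we need about Rademacher's series in \S\ref{ssec:rademacher}. In \S\ref{ssec:types}, we sort the integers according to which terms of the series vanish.

\subsection{General notation} \label{ssec:notation}

Throughout, $N$ is a sufficiently large integer, $o(\cdot)$ refers to the limit $N \to \infty$, and $\ell$ denotes a prime number. We set
$$\LL = \log N, \qquad J = \LL^{50/49}, \qquad \Delta = \exp \big(2 \sqrt{N}/\LL^2 \big).$$
The classical bound $p(n) \leq \exp(\pi \sqrt{2n/3})$ gives $p(2N) \leq e^{4 \sqrt{N}}$.

\subsection{Rademacher's series} \label{ssec:rademacher}

For ${\rm Re}(z) > 1$ and $k \geq 1$, set
$$\mu(z) = \frac{\pi}{6} \sqrt{24z-1}, \qquad T_k(z) = \frac{2 \sqrt{3}}{(24z-1) \sqrt{k}} \bigg(1 - \frac{k}{\mu(z)} \bigg) e^{\mu(z)/k}.$$
The function $T_1$ has no zero in this half-plane. We let $\log T_1$ be its holomorphic logarithm which is real on the real axis, so that $\log T_1(z) = \mu(z) + O(\log (2|z|))$.

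With $\eta(u) = \cosh u - (\sinh u)/u$, the formula of \cite{Rad37} reads
\begin{equation} \label{eq:rademacher}
p(n) = \frac{4 \sqrt{3}}{24n-1} \sum_{k \geq 1} \frac{A_k(n)}{\sqrt{k}} \, \eta \bigg(\frac{\mu(n)}{k} \bigg).
\end{equation}
Here $A_k(n)$ is a real number which depends only on $k$ and on $n$ modulo $k$. One has $|A_k(n)| \leq k$, $A_1(n)=1$, and $A_2(n) = (-1)^n$.

\begin{lemma} \label{lemma:tail}
For integers $n \geq 2$ and $1 \leq K \leq \sqrt{n}$, one has
$$p(n) = \sum_{k \leq K} A_k(n) T_k(n) + O \big(e^{\mu(n)/(K+1)} \big),$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
The Taylor series of $\eta$ shows that $0 \leq \eta(u) \leq u^2 e^u$ for $u > 0$. The $k$th term of \eqref{eq:rademacher} is therefore $O(k^{-3/2} e^{\mu(n)/k})$, which takes care of the range $k > K$. For $k \leq K$, write $2 \eta(u) = (1-1/u) e^u + (1+1/u) e^{-u}$. The first summand gives $A_k(n) T_k(n)$. The second contributes $O(K^{3/2}/n) = O(1)$ in total.
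\end{proof}

Say that a prime $\ell \geq 5$ is {\it active} for $n$ if $1-24n$ is a square modulo $\ell$, possibly zero.

\begin{lemma} \label{lemma:A}
Let $\ell \geq 5$ be a prime number.

\noindent
{\rm (a)} If $\ell$ is not active for $n$, then $A_k(n)=0$ for every multiple $k$ of $\ell$.

\noindent
{\rm (b)} If $\ell$ is active for both $n$ and $n'$, and $n \not\equiv n' \pmod \ell$, then $|A_\ell(n) - A_\ell(n')| \geq 1/(2\ell^2)$.
\end{lemma}

\begin{proof}
Selberg's formula, proved in \cite{Whi56}, states that
$$A_k(n) = \sqrt{k/3} \, \sum_j (-1)^j \cos \frac{(6j+1) \pi}{6k},$$
where $j$ runs through the classes modulo $2k$ with $(6j+1)^2 \equiv 1-24n \pmod {24k}$. Under the assumption of (a), this sum is empty.

If $\ell$ is active for $n$, then Lehmer's evaluation \cite{Leh38} (see also \cite{Whi56}) gives
$$A_\ell(n) = 2 \Big(\frac{3}{\ell}\Big) \sqrt{\ell} \cdot c(n).$$
Here $c(n) = 1/2$ if $\ell$ divides $1-24n$. Otherwise, $c(n) = \cos(4 \pi \nu/\ell)$, where $(24 \nu)^2 \equiv 1-24n \pmod \ell$. Thus $c(n) = \cos(\pi j/(3\ell))$ for an integer $j \in [0, 3\ell]$, with $j = \ell$ in the first case and $j \equiv \pm 12 \nu \pmod {6 \ell}$ in the second. The parity of $j$ tells the two cases apart, so $j$ determines $n$ modulo $\ell$. Two distinct such cosines differ by at least $1 - \cos(\pi/(3\ell)) \geq 2/(9 \ell^2)$, and (b) follows.
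\end{proof}

\subsection{Types} \label{ssec:types}

Let $n \in \, ]N,2N]$, and let $\ell_1 < \ell_2 < \cdots$ be the primes in $[5,J]$ which are active for $n$. The {\it type} of $n$ is the first of the products $\ell_1 \cdots \ell_i$ which is at least $N^{1/60}$, if there is one. A type $q$ is thus a squarefree integer with
$$N^{1/60} \leq q \leq J N^{1/60}.$$
The proof of the next lemma is a variant of Linnik's argument on least quadratic non-residues.

\begin{lemma} \label{lemma:types}
There are at most $N^{1/3000+o(1)}$ types, and at most $N^{1-1/110}$ integers in $]N,2N]$ have no type.
\end{lemma}

\begin{proof}
The number of squarefree integers up to $JN^{1/60}$ with no prime factor larger than $J$ is at most
\begin{equation} \label{eq:rankin}
(JN^{1/60})^{1/50} \prod_{\ell \leq J} (1 + \ell^{-1/50}) = N^{1/3000+o(1)},
\end{equation}
because $\sum_{\ell \leq J} \ell^{-1/50} \ll J^{49/50}/\log J = o(\LL)$. This proves the first assertion.

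If $n$ has no type, then the product of its active primes in $[5,J]$ is less than $N^{1/60}$. Fix this product; the number of choices is bounded by \eqref{eq:rankin}. The set $\mathcal{P}$ of the remaining primes in $[5,J]$ has at least $J/(2 \log J)$ elements, and $n$ avoids $(\ell+1)/2$ classes modulo each $\ell \in \mathcal{P}$. By the large sieve (see \cite{Mon78}), the number of such $n$ is at most $2N/\Sigma$, where
$$\Sigma = \sum_v \prod_{\ell \mid v} \frac{\ell+1}{\ell-1}$$
and $v$ runs through the squarefree integers up to $\sqrt{N}$ with all prime factors in $\mathcal{P}$. Set $s = \lfloor \LL/(2 \log J) \rfloor$. Keeping only the products of $s$ primes, we get
$$\Sigma \geq \binom{|\mathcal{P}|}{s} \geq (J/\LL)^s = J^{s/50} = N^{1/100 + o(1)}.$$
As $1/100 - 1/3000 > 1/110$, the second assertion follows.
\end{proof}

\section{The main estimate} \label{sec:main}

\subsection{Statement of the result} \label{ssec:statement}

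We replace the square root by a function $t \mapsto h(\log t)$, where $h$ belongs to the following class.

\begin{definition} \label{def:adm}
Let $C \geq 1$ and $N > C^2$. A holomorphic function $h$ on the half-plane ${\rm Re}(w) > C$ is {\it $(C,N)$-admissible} if it satisfies these three conditions:

\noindent
(a) $|h(w)| \leq C e^{{\rm Re}(w)/2}$ on the half-plane,

\noindent
(b) for real $w > C$, the value $h(w)$ is real, $h'(w) > 0$, and $|h''(w)| \leq C h'(w)$,

\noindent
(c) $h'(w) \geq e^{-Cw}$ for real $w \geq \sqrt{N}$.

\noindent
For such $h$, let $\mathcal{E}(h,N)$ be the set of all integers $n \in \, ]N,2N]$ for which there is a real number $t$ with $|t - p(n)| \leq \Delta$ and $h(\log t) \in \Zz$.
\end{definition}

\begin{theorem} \label{thm:main}
Let $C \geq 1$ and let $N$ be sufficiently large in terms of $C$. Then every $(C,N)$-admissible function $h$ satisfies
$$|\mathcal{E}(h,N)| \leq N^{1-1/128}.$$
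\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}} \label{ssec:proof}

The proof has five parts. All implied constants and all terms $o(\cdot)$ in it depend on $C$ only.

\subsubsection{Reduction to pairs}

Fix a type $q$ and a sign $\sigma \in \{\pm 1\}$. Let $\mathcal{B}$ be the set of all $n \in \mathcal{E}(h,N)$ of type $q$ with $(-1)^n = \sigma$. Let $K \in [5,J]$ be the largest prime factor of $q$. Let $\mathcal{K}$ be the set of all positive integers $k \leq K$ whose prime factors divide $6q$, and let $\Lambda$ be their least common multiple. Then $6q$ divides $\Lambda$. Only primes up to $\sqrt{J}$ can divide $\Lambda$ more than once, and so
\begin{equation} \label{eq:Lambda}
\Lambda \leq 6q J^{\sqrt{J}} = N^{1/60+o(1)}.
\end{equation}

\begin{lemma} \label{lemma:key}
Let $d \leq N^{1/30}$ be a positive multiple of $\Lambda$. Then there are at most $N^{1-1/60+o(1)}$ integers $n$ such that $n$ and $n+d$ both lie in $\mathcal{B}$.
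\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} under Lemma \ref{lemma:key}]
Write $|\mathcal{B}| = \delta N$. We claim that $\delta \leq N^{-1/120+o(1)}$. We may assume $\delta \geq N^{-1/100}$, and then $4 \Lambda/\delta \leq N^{1/30}$ by \eqref{eq:Lambda}.

In each class modulo $\Lambda$, list the elements of $\mathcal{B}$ in increasing order and consider the gaps between consecutive ones. In total, there are at least $\delta N - \Lambda \geq 3 \delta N/4$ gaps, and their sum is at most $\Lambda N$. Hence at least $\delta N/2$ of them are at most $4 \Lambda/\delta$. These are multiples of $\Lambda$, so one value is taken at least $\delta^2 N/8$ times. The claim now follows from Lemma \ref{lemma:key}.

Summing over $q$ and $\sigma$, and using Lemma \ref{lemma:types}, we obtain
$$|\mathcal{E}(h,N)| \leq N^{1 - 1/120 + 1/3000 + o(1)} + N^{1-1/110} \leq N^{1 - 1/125 + o(1)},$$
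which gives the theorem.
\end{proof}

We turn to Lemma \ref{lemma:key}. Fix $d$, set $M = \lfloor N^{8/15} \rfloor$, and let $I = [x_0, x_0+M]$, where $x_0 \in [N,2N]$ is an integer. Set
$$\mathcal{N} = \{n \in I \, : \, n \in \mathcal{B} \ \text{and} \ n+d \in \mathcal{B}\}.$$
Since $]N,2N]$ is covered by $O(N/M)$ such intervals, it is enough to prove that
\begin{equation} \label{eq:goal}
|\mathcal{N}| \leq M N^{-1/60+o(1)}.
\end{equation}

\subsubsection{Analytic estimates}

Let $\mathcal{R}$ be the set of all classes modulo $\Lambda$ which meet $\mathcal{B}$. For $r \in \mathcal{R}$, define
$$F = T_1 + \sigma T_2, \qquad F_r = \sum_{k \in \mathcal{K}} A_k(r) T_k = F + \sum_{k \in \mathcal{K}, \, k \geq 3} A_k(r) T_k.$$
Moreover, set
$$S = \mu(x_0), \qquad Z = \exp(N^{1/20}), \qquad \psi(t) = h(\log t), \qquad \omega = \psi'(e^S).$$
Note that $2\sqrt{N} \leq S \leq 4 \sqrt{N}$. For each $n \in \mathcal{B}$, choose a real number $t_n$ such that $|t_n - p(n)| \leq \Delta$ and $y_n = \psi(t_n)$ is an integer.

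Condition (c) of Definition \ref{def:adm}, and Condition (a) combined with Cauchy's inequality, give
\begin{equation} \label{eq:omega}
e^{-(C+1)S} \leq \omega \ll e^{-S/2}.
\end{equation}
By Condition (b), the derivative of $\log \psi'(t)$ with respect to $\log t$ is at most $C+1$ in absolute value.

Let $x \in [x_0, x_0+2M]$. Then $\mu(x) = S + O(N^{1/30})$, and $Z$ exceeds every factor of the form $\exp(O(N^{1/30}))$. Consequently, for $1 \leq j \leq J$, one has
\begin{equation} \label{eq:T}
Z^{-1} e^{S/j} \leq T_j(x) \leq Z e^{S/j}, \qquad \sum_{j < k \leq J} k \, T_k(x) \leq Z e^{S/(j+1)},
\end{equation}
and also
\begin{equation} \label{eq:psi}
Z^{-1} \omega \leq \psi'(t) \leq Z \omega \quad \text{for } F(x)/2 \leq t \leq 2F(x).
\end{equation}
The difference $\rho = F_r(x) - F(x)$ satisfies $|\rho| \leq Z e^{S/3}$, so $\rho^2/F(x) \leq 1$. Between $F(x)$ and $F_r(x)$, the function $\psi'$ varies by a factor $1 + O(|\rho|/F(x))$. Therefore,
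\begin{equation} \label{eq:linear}
\psi(F_r(x)) = \psi(F(x)) + \psi'(F(x)) \big(F_r(x) - F(x) + O(1) \big).
\end{equation}

Now let $n \in \mathcal{B} \cap [x_0,x_0+2M]$ lie in the class $r$. The primes in $[5,K]$ which are active for $n$ are exactly the prime factors of $q$. Since $\Delta \leq e^{S/(J+1)}$, Lemmas \ref{lemma:tail} and \ref{lemma:A}(a) give $|t_n - F_r(n)| \leq Z e^{S/(K+1)}$. By \eqref{eq:omega}, \eqref{eq:T}, and \eqref{eq:psi}, we get
\begin{equation} \label{eq:fine}
|y_n - \psi(F_r(n))| \leq Z^2 \omega \, e^{S/(K+1)},
\end{equation}
\begin{equation} \label{eq:coarse}
|y_n - \psi(F(n))| \leq 2 Z^2 \omega \, e^{S/3} \leq e^{-S/6+o(S)}.
\end{equation}

Finally, we approximate by polynomials. For $i \in \{0,1\}$, set
$$f_i(x) = \psi(F(x+id)), \qquad f_{r,i}(x) = \psi(F_r(x+id)).$$
On the complex disc $|z - x_0| \leq 2N/\LL$, one has $\mu(z) = S + o(S)$, and both $F/T_1$ and $F_r/T_1$ are $1+o(1)$. Thus $\log F$ and $\log F_r$ extend holomorphically to this disc, where they equal $S+o(S)$. It follows that $f_i$ and $f_{r,i}$ extend holomorphically to the disc $|z-x_0| \leq N/\LL$, and are bounded there by $e^{S/2+o(S)}$. By Cauchy's inequalities, for $b \geq 1$, each of these functions differs on $I$ from its Taylor polynomial of degree less than $b$ at $x_0$ by at most
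\begin{equation} \label{eq:taylor}
2 e^{S/2+o(S)} (M \LL/N)^b = \exp \big(S/2 + o(S) - (7/15+o(1)) \, b \LL \big).
\end{equation}

\subsubsection{Construction of a linear relation}

Call a polynomial {\it integer-valued} if it maps $\Zz$ to $\Zz$.

\begin{lemma} \label{lemma:relation}
There are integer-valued polynomials $U_0$, $U_1$, and $V$ of degree at most $S$, with $(U_0,U_1) \neq (0,0)$, such that
\begin{equation} \label{eq:relation}
U_0(n) \, y_n + U_1(n) \, y_{n+d} + V(n) = 0 \quad \text{for every } n \in \mathcal{N}.
\end{equation}
\end{lemma}

\begin{proof}
Set $a = \lfloor 4S/\LL \rfloor$, $b = \lfloor 3S/(2 \LL) \rfloor$, and $D = a+b$. Let $g_i$ be the Taylor polynomial of $f_i$ of degree less than $b$. By \eqref{eq:taylor}, one has
\begin{equation} \label{eq:g}
|f_i - g_i| \leq e^{-S/5+o(S)} \quad \text{on } I.
\end{equation}

For $0 \leq j \leq D$, consider the integer-valued polynomial $B_j(x) = \binom{x-x_0}{j}$ and set $\lambda_j = M^j/j! \geq 1$. One has $|B_j| \leq \lambda_j$ on $I$. As a polynomial in $s = (x-x_0)/M$, the polynomial $B_j$ has degree $j$ and leading coefficient $\lambda_j$. For $1 \leq j \leq D$, one has $\log \lambda_j = j \log (M/j) + O(j)$ and $j \log (\sqrt{N}/j) = o(S)$. Hence, uniformly for $0 \leq j \leq D$,
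\begin{equation} \label{eq:lambda}
\log \lambda_j = j \LL/30 + o(S).
\end{equation}

Consider all pairs $(U_0,U_1)$ of polynomials of the form $\sum_{j<a} u_j B_j$, with integers $u_j \in [0, \lambda_a/\lambda_j]$. By \eqref{eq:lambda}, the logarithm of the number of pairs is at least
\begin{equation} \label{eq:pigeons}
2 \sum_{j<a} \log (\lambda_a/\lambda_j) = (32 + o(1)) \frac{S^2}{60 \LL}.
\end{equation}
For each pair, $U_0 g_0 + U_1 g_1$ is a real polynomial of degree less than $D$. By subtracting integer multiples of $B_{D-1}, \dots, B_0$ in turn, we reduce it to a polynomial $\sum_{j<D} c_j s^j$ with $0 \leq c_j < \lambda_j$. Cut each interval $[0, \lambda_j[$ into at most $9D\lambda_j$ pieces of length at most $1/(8D)$. The vector $(c_j)$ then lies in one of a number of boxes whose logarithm is at most
\begin{equation} \label{eq:boxes}
\sum_{j<D} \log (9 D \lambda_j) = \bigg(\frac{121}{4} + o(1) \bigg) \frac{S^2}{60 \LL}.
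\end{equation}

Since \eqref{eq:pigeons} exceeds \eqref{eq:boxes}, two distinct pairs give the same box. Their difference provides integer-valued polynomials $(U_0,U_1) \neq (0,0)$ and $V$, of degree less than $D$, such that
$$|U_0 g_0 + U_1 g_1 + V| \leq 1/8, \qquad |U_i| \leq a \lambda_a = e^{2S/15+o(S)} \quad \text{on } I.$$
For $n \in \mathcal{N}$, the bounds \eqref{eq:coarse} and \eqref{eq:g} give $|y_{n+id} - g_i(n)| \leq e^{-S/6+o(S)}$. As $2/15 < 1/6$, the left-hand side of \eqref{eq:relation} has absolute value at most $1/8+o(1)$. It is an integer, so it is zero.
\end{proof}

\subsubsection{Residue classes compatible with the relation}

Set $U(x) = (U_0(x)^2 + U_1(x)^2)^{1/2}$ and
$$E = Z^3 \omega \, e^{S/(K+1)}.$$
Let $g_{r,i}$ be the Taylor polynomial of $f_{r,i}$ of degree less than $\lceil S \rceil$. By \eqref{eq:omega} and \eqref{eq:taylor}, one has $|f_{r,i} - g_{r,i}| \leq \omega$ on $I$. For $r \in \mathcal{R}$, define
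$$G_r = U_0 \, g_{r,0} + U_1 \, g_{r,1} + V, \qquad I_r = \{x \in I \, : \, |G_r(x)| \leq E \, U(x)\}.$$
After squaring, the condition defining $I_r$ is a polynomial inequality of degree $O(\sqrt{N})$. So $I_r$ is a disjoint union of $O(\sqrt{N})$ intervals, some of which may be points. If $n \in \mathcal{N}$ lies in the class $r$, then \eqref{eq:relation} gives
$$G_r(n) = \sum_{i=0}^1 U_i(n) \big(g_{r,i}(n) - y_{n+id} \big),$$
and \eqref{eq:fine} shows that
\begin{equation} \label{eq:member}
n \in I_r.
\end{equation}

\begin{lemma} \label{lemma:classes}
Let $x \in I$ with $U(x) \neq 0$. Then $x \in I_r$ for at most $\Lambda J/q$ classes $r \in \mathcal{R}$.
\end{lemma}

\begin{proof}
For $i \in \{0,1\}$ and $1 \leq k \leq J$, set
$$w_i = U_i(x) \, \psi'(F(x+id)), \qquad W_k = w_0 T_k(x) + w_1 T_k(x+d).$$
Say that the integer $k$ is {\it degenerate} if $|W_k| < N^{-1} \max_i |w_i| T_k(x+id)$.

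We first show that at most one $k$ is degenerate. With $\mu_i = \mu(x+id)$, the logarithm of $T_k(x+d)/T_k(x)$ equals
$$\theta(k) = \frac{\mu_1 - \mu_0}{k} + \log \frac{\mu_1-k}{\mu_0-k} - 3 \log \frac{\mu_1}{\mu_0}.$$
Regard $\theta$ as a function of a real variable in $[1,J]$. Since $\mu_1 - \mu_0 \gg N^{-1/2}$, it satisfies
$$-\theta'(k) = (\mu_1-\mu_0) \bigg(\frac{1}{k^2} - \frac{1}{(\mu_0-k)(\mu_1-k)} \bigg) \geq N^{-2/3}.$$
On the other hand, if $k$ is degenerate, then $w_0 w_1 \neq 0$ and $\theta(k) = \log |w_0/w_1| + O(1/N)$. This cannot hold for two distinct integers.

Next, suppose that $x \in I_r \cap I_{r'}$. Let $\ell$ be a non-degenerate prime factor of $q$, and assume that $r \equiv r' \pmod k$ for every $k \in \mathcal{K}$ with $k < \ell$. We claim that $r \equiv r' \pmod \ell$. Subtracting $G_{r'}(x)$ from $G_r(x)$ gives
$$\bigg| \sum_{i=0}^1 U_i(x) \big(f_{r,i}(x) - f_{r',i}(x) \big) \bigg| \leq 3 E \, U(x).$$
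By \eqref{eq:psi} and \eqref{eq:linear}, it follows that
$$\sum_{i=0}^1 w_i \, (F_r - F_{r'})(x+id) \ll E \, U(x).$$
In $F_r - F_{r'}$, the terms with $k < \ell$ cancel, and those with $k > \ell$ are bounded by \eqref{eq:T}. As $\ell \leq K$, we obtain
$$|A_\ell(r) - A_\ell(r')| \cdot |W_\ell| \ll Z^3 \omega \, U(x) \, e^{S/(\ell+1)}.$$
Because $\ell$ is not degenerate, \eqref{eq:T} and \eqref{eq:psi} give $|W_\ell| \gg N^{-1} Z^{-2} \omega \, U(x) \, e^{S/\ell}$. Hence
$$|A_\ell(r) - A_\ell(r')| \ll N Z^5 \exp \big(-S/(2J^2) \big) = o(J^{-2}).$$
The prime $\ell$ is active for every element of $\mathcal{B}$, so the claim follows from Lemma \ref{lemma:A}(b).

Finally, for $1 \leq j \leq K$, let $\Lambda_j$ be the least common multiple of all $k \in \mathcal{K}$ with $k \leq j$. Let $m_j$ be the number of classes modulo $\Lambda_j$ to which the classes $r \in \mathcal{R}$ with $x \in I_r$ reduce. Then $m_1 \leq 1$, and $m_j \leq (\Lambda_j/\Lambda_{j-1}) \, m_{j-1}$ for $j \geq 2$. If $\ell$ is a non-degenerate prime factor of $q$, then $\Lambda_\ell/\Lambda_{\ell-1} = \ell$, while the claim gives $m_\ell \leq m_{\ell-1}$. The product of these primes is at least $q/J$. Therefore $m_K \leq \Lambda J/q$.
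\end{proof}

\subsubsection{Conclusion}

Denote the Lebesgue measure of $I_r$ by $|I_r|$. The set $I_r$ contains at most $|I_r|/\Lambda + O(\sqrt{N})$ integers of the class $r$. Since $U$ has finitely many zeros, Lemma \ref{lemma:classes} gives $\sum_r |I_r| \leq M \Lambda J/q$. By \eqref{eq:member} and \eqref{eq:Lambda}, we then have
$$|\mathcal{N}| \leq \frac{MJ}{q} + O(\Lambda \sqrt{N}) \leq M N^{-1/60+o(1)},$$
where we used $\sqrt{N} \ll M N^{-1/30}$. This is \eqref{eq:goal}, so Lemma \ref{lemma:key} and Theorem \ref{thm:main} are proved.

\section{Perfect powers} \label{sec:powers}

\subsection{Large exponents} \label{ssec:large}

A perfect power close to $p(n)$ can have an exponent of order $\sqrt{n}$, so we cannot simply sum Theorem \ref{thm:main} over all exponents. For large exponents, however, the first term of Rademacher's series is already accurate enough to give a stronger bound:

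\begin{proposition} \label{prop:large}
Let $N$ be sufficiently large and let $m \geq \LL^{14}$ be an integer. Then there are at most $\LL^{12} \sqrt{N}/m$ integers $n \in \, ]N,2N]$ such that $|p(n) - y^m| \leq \Delta$ for some integer $y$. There is none if $m > 6 \sqrt{N}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:intro_1} under Proposition \ref{prop:large}]
Let $n \in \, ]N,2N]$ be counted in the theorem. Then $|p(n) - y^m| \leq \Delta$, and we may take $y$ positive. For $2 \leq m < \LL^{14}$, the function $h(w) = e^{w/m}$ is $(3,N)$-admissible, and the choice $t = y^m$ shows that $n \in \mathcal{E}(h,N)$. By Theorem \ref{thm:main}, these exponents contribute at most $\LL^{14} N^{1-1/128}$ integers $n$. By Proposition \ref{prop:large}, the other exponents contribute $O(\LL^{13} \sqrt{N})$. Summing over the powers $N$ of 2 up to $X$ gives the theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:large}} \label{ssec:proof_large}

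Let $\mathcal{M}$ be the set of integers to be counted, and assume that it is not empty. For $n \in \mathcal{M}$, choose a corresponding integer $y_n \geq 2$. From $2^m \leq 2e^{4\sqrt{N}}$, we get $m \leq 6 \sqrt{N}$. So $u = \sqrt{N}/m$ satisfies
$$1/6 \leq u \leq \sqrt{N}/\LL^{14}.$$
Set $f(z) = \exp(m^{-1} \log T_1(z))$. Then
\begin{equation} \label{eq:f}
|f(z)| \leq e^{3 \sqrt{|z|}/m} \ \ \text{for } {\rm Re}(z) \geq N/2, \qquad f(x) \geq e^{2 \sqrt{x}/m} \ \ \text{for real } x \geq N.
\end{equation}
For $n \in \mathcal{M}$, Lemma \ref{lemma:tail} with $K=1$ gives $y_n^m = T_1(n) (1 + O(N e^{-\mu(n)/2}))$. Since $\mu(n) \geq 5\sqrt{N}/2$ and $f(n) \leq e^{5u}$, we deduce that
\begin{equation} \label{eq:close}
|y_n - f(n)| \leq e^{-\sqrt{N}}.
\end{equation}

\subsubsection{An auxiliary polynomial}

Consider the polynomials $P(x,Y)$ of degree less than $\lceil u \LL \rceil$ in $x$ and less than $\lceil \LL^2 \rceil$ in $Y$, with integer coefficients in $[0, e^{u \LL^2}]$. There are at least $\exp(u^2 \LL^5)$ of them. By \eqref{eq:f}, there is a number $W$ with $u \LL^2 \leq W \ll u \LL^2$ such that they all satisfy $|P(z,f(z))| \leq e^W$ on the disc $|z - 3N/2| \leq N$.

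Expand $P(z,f(z))$ in powers of $s = (z-3N/2)/N$. The coefficients are real and lie in $[-e^W, e^W]$. Specifying the first $\lceil 2W \rceil$ of them to within $1/16$ requires $\exp(O(u^2 \LL^4))$ boxes, so two of our polynomials fall in the same box. Let $P \neq 0$ now denote their difference, and set $\Phi(z) = P(z,f(z))$. On $[N,2N]$, one has $|s| \leq 1/2$, and therefore
$$|\Phi| \leq 1/8 + 4 e^W 2^{-2W} \leq 1/4.$$
For $n \in \mathcal{M}$, the bound \eqref{eq:close} gives
$$|P(n,y_n) - \Phi(n)| \leq \exp \big(O(u \LL^2) - \sqrt{N} \big) \leq e^{-\sqrt{N}/2}.$$
The integer $P(n,y_n)$ is thus zero, and so
\begin{equation} \label{eq:small}
|\Phi(n)| \leq e^{-\sqrt{N}/2} \quad \text{for every } n \in \mathcal{M}.
\end{equation}

\subsubsection{Conclusion}

Write $P = \sum_{j \leq k} P_j(x) Y^j$ with $P_k \neq 0$. Choose an integer $x_1 \in [N \LL^6, 2N \LL^6]$ which is not a root of $P_k$. Then $|P_k(x_1)| \geq 1$ and $|P_j(x_1)| \leq \exp(O(u \LL^2))$ for all $j$, whereas $f(x_1) \geq \exp(2u \LL^3)$. The leading term dominates, and we get
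$$|\Phi(x_1)| \geq 1/2.$$
Let $\mathcal{D}$ be the closed disc with center $x_1$ and radius $R = x_1 - N/2$. By \eqref{eq:f}, one has $|\Phi| \leq \exp(O(u \LL^5))$ on $\mathcal{D}$.

Suppose that $\mathcal{M}$ contains $v = \lceil u \LL^{12} \rceil$ distinct integers $n_1, \dots, n_v$. Let $\Omega$ be the polynomial of degree less than $v$ which agrees with $\Phi$ at these points. The denominators in Lagrange's formula are non-zero integers, so \eqref{eq:small} gives
$$|\Omega| \leq v \, (2x_1)^v e^{-\sqrt{N}/2} \leq 1/4 \quad \text{on } \mathcal{D},$$
because $v \log (2x_1) \ll u \LL^{13} \leq \sqrt{N}/\LL$. The function $\Phi - \Omega$ vanishes at each $n_j$, and $|n_j - x_1|/R \leq 1 - 1/(4 \LL^6)$. Jensen's inequality then yields
$$\frac{1}{4} \leq |(\Phi - \Omega)(x_1)| \leq \max_{\mathcal{D}} |\Phi - \Omega| \cdot \prod_{j=1}^v \frac{|n_j - x_1|}{R} \leq \exp \big(O(u \LL^5) - u \LL^6/4 \big).$$
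As $u \geq 1/6$, this is impossible for large $N$. Hence $|\mathcal{M}| \leq u \LL^{12}$.

\section{Specializations at partition numbers} \label{sec:spec}

\subsection{Galois extensions of $\Qq(T)$} \label{ssec:galois}

Let $E/\Qq(T)$ be a finite Galois extension with group $G$, and let $t \in \Qq$ be a point at which it is unramified. Denote by $E_t$ the residue field of a place of $E$ above $T=t$. The extension $E_t/\Qq$ is Galois, and its group is identified with the decomposition group of that place.

\begin{theorem} \label{thm:spec}
For all but $O_E(X^{1-1/128})$ integers $n \leq X$, the extension $E/\Qq(T)$ is unramified at $p(n)$ and $E_{p(n)}/\Qq$ has Galois group $G$.
\end{theorem}

Theorem \ref{thm:intro_2} is the case where $E$ is the splitting field of $P(T,Y)$ over $\Qq(T)$. Indeed, for all but finitely many $t$, the Galois group of $P(t,Y)$ acts on its roots as the decomposition group acts on those of $P(T,Y)$, and $G$ is transitive on the latter.

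\begin{proof}
If the decomposition group at $t$ is a proper subgroup $H$ of $G$, then the smooth projective curve with function field $E^H$ has a rational point above $t$. Recall also that $p(n)$ is strictly increasing for $n \geq 1$. It is therefore enough to consider a morphism $\varphi : \mathcal{C} \to \mathbb{P}^1$ of degree $m \geq 2$, where $\mathcal{C}$ is an irreducible smooth projective curve over $\Qq$, and to bound the number of $n \leq X$ with $p(n) \in \varphi(\mathcal{C}(\Qq))$.

We may assume that $\varphi$ takes integer values at infinitely many rational points. By Siegel's theorem (see \cite[Chapter 7]{Ser97}), the curve $\mathcal{C}$ then has genus 0, so it is isomorphic to $\mathbb{P}^1$, and $\varphi$ has at most two poles over $\overline{\Qq}$.

First, suppose that there are two poles. They are defined over a number field $L$ of degree at most 2. In a suitable coordinate $u$ over $L$, the function $\varphi$ is a Laurent polynomial with poles at both $0$ and $\infty$. If $u \in L$ and $\varphi(u) \in \Zz$, then $cu$ and $c/u$ are algebraic integers, for a positive integer $c$ which depends only on $\varphi$. So $u$ lies in one of finitely many cosets of the unit group of $L$, which has rank at most 1. If, in addition, $|\varphi(u)| \leq B$ with $B \geq 2$, then all conjugates of $u$ and $1/u$ are $O(B)$. This leaves $O(\log B)$ values of $u$. Taking $B = p(\lfloor X \rfloor)$, we find $O(\sqrt{X})$ integers $n$.

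Now, suppose that there is only one pole. It is rational, so we may regard $\varphi$ as a polynomial in $\Qq[Y]$ of degree $m$. The rational numbers $y$ with $\varphi(y) \in \Zz$ have bounded denominators. After rescaling the variable, we may assume that they are integers. Treating $\varphi(Y)$ and $\varphi(-Y)$ separately, we may also assume that $y$ is large and positive, and that $\varphi$ has a positive leading coefficient. Then $\varphi(y) = t$ gives
$$y = \sum_{j \leq 1} c_j t^{j/m},$$
where the coefficients $c_j$ are real, $c_1 > 0$, and the Laurent series $\sum_j c_j z^j$ converges for large $|z|$. Set $h(w) = \sum_{j \leq 1} c_j e^{jw/m}$. As ${\rm Re}(w) \to \infty$, the functions $h$, $h'$, and $h''$ are asymptotic to $c_1 e^{w/m}$, $(c_1/m) e^{w/m}$, and $(c_1/m^2) e^{w/m}$, respectively. Hence $h$ is $(C,N)$-admissible for some $C$ depending only on $\varphi$ and for all large $N$. The integers $n \in \, ]N,2N]$ under consideration lie in $\mathcal{E}(h,N)$. We conclude by applying Theorem \ref{thm:main} and summing over the powers $N$ of 2.
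\end{proof}

\subsection{The quadratic case} \label{ssec:quadratic}

The implied constant in Theorem \ref{thm:spec} depends on the extension. For the extensions $\Qq(\sqrt{aT})/\Qq(T)$, it can be taken to be absolute:

\begin{corollary} \label{coro:fields}
For $N$ sufficiently large, each field occurs at most $N^{1-1/128}$ times among the fields $\Qq(\sqrt{p(n)})$ with $n \in \, ]N,2N]$. In particular, at least $N^{1/128}$ of these fields are distinct.
\end{corollary}

\begin{proof}
A field which occurs is $\Qq(\sqrt{a})$ for a squarefree integer $a$ with $1 \leq a \leq e^{4 \sqrt{N}}$. It occurs at $n$ if and only if $p(n) = ay^2$ for some positive integer $y$. The function $h(w) = a^{-1/2} e^{w/2}$ is $(3,N)$-admissible, and all these $n$ lie in $\mathcal{E}(h,N)$. The corollary follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
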